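\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cond}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Lattice gases in a general Sinai-type environment]{Singular hydrodynamic limit of lattice gases in a general Sinai-type random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a gradient exclusion process on a one dimensional torus of size $N$, whose jump rates are perturbed on each bond by an independent, centered, but otherwise arbitrary bounded random local function of order $N^{-1/2}$. The environment is not regularized. In general the process is neither reversible nor attractive, and its invariant measures are not explicit. We prove that, in a single diffusive limit and from arbitrary initial data, the density converges to the solution of the singular equation
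$\partial_t\rho=\Delta\Phi(\rho)-\nabla\big(\chi(\rho)\cdot W'+\kappa(\rho)\big)$,
where $W'$ is a vector of spatial white noises.

The coefficients $\Phi$ and $\chi$ are equilibrium averages. The flux $\kappa$ is a finite renormalization produced by the deviation from local equilibrium, and is given by a Green--Kubo formula. It can be nonzero even when $\chi\equiv0$. Thus smoothing the environment before taking the hydrodynamic limit does not, in general, identify the correct equation.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit is usually derived from a known family of equilibria. One shows that the system is locally close to one of them, and averages the current accordingly \cite{GPV,KL}. This scheme has been carried out in various random media whose equilibria remain explicit; see for instance \cite{FM,Q,JL}.

For media of Sinai type, the disorder is expected to survive in the limit as a white noise coefficient. The papers \cite{LPSX,FHSX,FX}, and the work of Hudiani, Landim and Sethuraman \cite{HLS} which is our starting point, reach such singular equations in two steps, by first smoothing the environment. The purpose of this article is to find the limit when no smoothing is done, and to do so for every local environment of this strength acting on a gradient exclusion process. It turns out that the singular equation is universal only up to an additional flux, which the two step procedure does not detect.

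\subsection{Random environment}
Sinai's walk \cite{Si} moves on $\Z$ with independent local biases and no mean tendency. Its continuum analog is the Brox diffusion \cite{Br}, whose drift is a spatial white noise. Seignourel \cite{Se} showed that biases of order $N^{-1/2}$ lead from the one to the other under diffusive scaling.

When there are many particles, the effect of an impurity on a jump may depend on the particles nearby. The natural many-body version of Seignourel's environment therefore assigns to the bond $\{x,x+1\}$ the exchange rate
\[
c_x(\eta)+N^{-1/2}b_x(\eta).
\]
Here $c_x$ is the rate without disorder, and the $b_x$ are translates of i.i.d.\ centered local functions of the configuration $\eta$.

\subsection{Hydrodynamics by regularization}
Landim, Pacheco, Sethuraman and Xue \cite{LPSX} considered zero-range processes in which the biases are averaged over macroscopic blocks, and obtained a quasilinear equation with mollified noise. Funaki, Hoshino, Sethuraman and Xie \cite{FHSX} removed the mollification locally in time for
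\begin{equation}\label{eq:FHSX}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\big(\chi(\rho)W'\big),
\end{equation}
and found that no renormalization is needed. Global results are in \cite{FX}. The motion of a tagged particle was treated by the same two steps in \cite{HLS}, where the direct limit is recorded as open.

In these derivations the perturbation of the rates is of order $1/N$, and there are product invariant measures. In our setting both features are lost. The natural bound on the entropy production is of order $N^2$, whereas the entropy method requires order $N$. Moreover, the environment contributes a current of order $N^{1/2}$ in macroscopic units. Corrections of order $N^{-1/2}$ to local equilibrium therefore appear in the limit.

The closest work we know without explicit invariant measures is that of Yang \cite{Ya}. He derives the KPZ equation from weakly asymmetric exclusion with a general, translation invariant speed change of relative size $N^{-1}$. He also points out that, from size $N^{-3/4}$ on, Bernoulli averages should no longer suffice to compute the growth speed of that model.

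\subsection{Discussion of results}
Our main result, Theorem \ref{thm:main}, is the quenched convergence of the height function, uniformly in space and time, to the solution of
\begin{equation}\label{eq:main}
\partial_tu=\partial_z\Phi(\partial_zu)-\chi(\partial_zu)\cdot W'-\kappa(\partial_zu).
\end{equation}
The density is $\rho=\partial_zu$. The noise is vector valued and is interpreted in the Stratonovich sense in the space variable. The flux $\kappa$ is defined in \eqref{eq:kappa}. Theorem \ref{thm:pde} shows that \eqref{eq:main} is globally well posed. Limits for the density and for tagged particles follow (Corollary \ref{cor:density}).

The following example isolates $\kappa$. Let particles jump to empty neighboring sites, to the left at rate $1$, and from $x$ to $x+1$ at rate $1+N^{-1/2}\xi_x(\eta_{x-1}-\eta_{x+2})$, where the $\xi_x$ are independent symmetric signs. For every realization of the environment, the mean current across each bond vanishes under every Bernoulli measure. Local equilibrium thus predicts the heat equation. The true limit is
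\begin{equation}\label{eq:example}
\partial_t\rho=\Delta\rho+K\,\nabla\big(\rho^2(1-\rho)^2\big),\qquad K>0
\end{equation}
(Corollary \ref{cor:example}).

We work with exclusion, rather than zero-range, interactions. Bounded occupation numbers and the gradient property of the unperturbed dynamics are used throughout.

\subsection{Proof ideas}
We solve \eqref{eq:main} as a contraction semigroup in the supremum norm, after removing the noise with a stochastic flow in the space variable. By the theory of Crandall--Liggett and B\'enilan \cite{CL,Be}, it then suffices to control the distance from the height to certain time-independent rough profiles.

We approximate this distance by a sum of exponentials of block averaged heights. The device recalls G\"artner's transform \cite{Ga,BG}, but here it serves as a substitute for the maximum principle. A summation by parts gives a negative term, quadratic in the difference between the block density and the slope of the profile. Rough weights, akin to the corrected test functions of \cite{JL}, cancel the part of the singular current which is linear in this difference.

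The remaining part is handled by the Replacement Lemma \ref{lem:repl}, which has three ingredients.
\begin{itemize}
\item We construct a local corrector for the reference measure, in the spirit of \cite{EMY,FUY}, with a polynomial error bound.
\item We show that the local Dirichlet form relative to the corrected measure is smaller, by a power of $N$, than its natural order $1/N$ per bond.
\item We use this gain in a dyadic replacement, modeled on the second order Boltzmann--Gibbs principle \cite{GJ}, up to blocks slightly larger than $N^{1/3}$. At that scale the negative term absorbs what is left.
\end{itemize}
The flux $\kappa$ is the covariance of the current with the corrector.

\medskip
\noindent{\bf Plan of the article.} Section \ref{sec:model} describes the model and the limit equation, and Section \ref{sec:results} states the results. Theorem \ref{thm:pde} is proved in Section \ref{sec:pde}. In Section \ref{sec:hydro} we deduce Theorem \ref{thm:main} from the Replacement Lemma, whose proof occupies Section \ref{sec:repl}.

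\section{Model description}\label{sec:model}

Let $\T_N=\Z/N\Z$ and $\e=N^{-1/2}$. Configurations are elements $\eta$ of $\{0,1\}^{\T_N}$ or $\{0,1\}^\Z$. The bond $x$ joins the sites $x$ and $x+1$. We write $\eta^x$ for the configuration with $\eta_x$ and $\eta_{x+1}$ exchanged, $f^x(\eta)=f(\eta^x)$, $\nabla_xf=f^x-f$, and $\tau_x$ for the shift. For an interval $I$, let $\eta(I)=|I|^{-1}\sum_{x\in I}\eta_x$, and let $3I$ be the concentric interval of length $3|I|$. The symbols $E_\rho$, $\langle\cdot,\cdot\rangle_\rho$ and $\|\cdot\|_\rho$ refer to the Bernoulli product measure of density $\rho$.

Fix a local function $c>0$ and an $\R^d$-valued local function $r$. Given $\xi_x\in\R^d$, $x\in\T_N$, the process has generator
\[
L=\sum_{x\in\T_N}c^N_x\nabla_x,\qquad c^N_x=c_x+\e b_x,\quad c_x=\tau_xc,\quad b_x=\xi_x\cdot\tau_xr .
\]

\subsection{Assumptions on the rates}
We assume the following.
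\begin{itemize}
\item[(R)] $c$ does not depend on $\eta_0,\eta_1$.
\item[(G)] $c(\eta)(\eta_0-\eta_1)=G-\tau_1G$ for a local function $G$. We set $G_x=\tau_xG$.
\item[(E)] The $\xi_x$ are i.i.d.\ and bounded, with mean zero and identity covariance.
\end{itemize}
Conditions (R) and (G) concern only the unperturbed dynamics. They hold for instance when $c=1+a(\eta_{-1}+\eta_2)$ with $a>-1/2$. Nothing is assumed about $r$. Every bounded, centered random function of a fixed finite set of sites can be written as $\xi_0\cdot r$ with $\xi_0$ as in (E). We take $N$ large, so that $c^N_x\ge c_0:=\frac12\min c$.

\subsection{Height function}
If there are $M$ particles, a height function is a map $h:\Z\to\Z$ with $h_x-h_{x-1}=\eta_x$, so that $h_{x+N}=h_x+M$. An exchange across the bond $x$ adds $\eta_{x+1}-\eta_x$ to $h_x$ and to its periodic copies. We regard $L$ as the generator of $h(t)$, and define
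\[
u^N(t,z)=N^{-1}h_{Nz}(N^2t)
\]
by linear interpolation. Let $\|\cdot\|$ be the supremum norm on $[0,1]$, and let $C_\varrho=\{v\in C[0,1]:v(1)-v(0)=\varrho\}$.

\subsection{Macroscopic coefficients}
Let $L_0=\sum_{x\in\Z}c_x\nabla_x$, with semigroup $P_t$. By (R) it is symmetric for each Bernoulli measure, with Dirichlet form $\EE_\rho(f)=\frac12\sum_xE_\rho[c_x(\nabla_xf)^2]$. Put
\[
J=(\eta_0-\eta_1)\,r,\qquad w=\nabla_0r,\qquad \Phi(\rho)=E_\rho[G],\qquad \chi(\rho)=E_\rho[J].
\]
Differentiating the expectation of (G) with respect to the density at each single site shows that $\Phi'(\rho)=E_\rho[c]>0$. We extend the polynomials $\Phi,\chi$ smoothly from $[0,1]$ to $\R$, so that $\Phi'>0$, and so that $\Phi'=1$ and $\chi=0$ outside a compact set. For $\rho\in\R$, let
\[
V^\rho=J-\chi(\rho)-\frac{\chi'(\rho)}{\Phi'(\rho)}\Big(\frac{G_0+G_1}2-\Phi(\rho)\Big).
\]
Define $\kappa=0$ outside $[0,1]$, and
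\begin{equation}\label{eq:kappa}
\kappa(\rho)=\sum_{i=1}^d\int_0^\infty\langle V^\rho_i,P_tw_i\rangle_\rho\,dt,\qquad \rho\in[0,1].
\end{equation}

\begin{lemma}\label{lem:GK}
The integral \eqref{eq:kappa} converges absolutely, uniformly in $\rho$, and $\kappa$ is continuous on $\R$.
\end{lemma}

This is proved in Section \ref{sec:corrector}.

\subsection{Quenched random environment formulation}\label{sec:quenched}
By a \emph{flow} we mean a family $\Theta_z$, $z\in[0,1]$, of increasing diffeomorphisms of $\R$ with the following properties: $\Theta_0$ is the identity; every $\Theta_z$ is the identity outside a fixed compact set; and $\Theta_z(\cdot)$, $\Theta'_z(\cdot)$, $\Theta''_z(\cdot)$ are jointly continuous. Primes on $\Theta$ never refer to $z$. Flows converge if these three functions converge uniformly.

Let $W^N$ be the piecewise linear path with $W^N(x/N)=\e\sum_{0\le y<x}\xi_y$. Let $\sigma=\chi\circ\Phi^{-1}$, and let $\Theta^N$ be the flow of $d\phi=\sigma(\phi)\cdot dW^N$.

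The canonical lift of $W^N$ converges in law, in the rough path topology, to the Stratonovich lift of a standard Brownian motion $W$ in $\R^d$ \cite{BFH}. The flow of a rough differential equation with smooth, compactly supported vector fields depends continuously on the rough path, together with its derivatives \cite[Section 11.2]{FV}. By Skorokhod's theorem we may therefore realize the environments for all $N$ on one probability space, in such a way that the lifts converge almost surely. Then $\Theta^N\to\Theta$, where $\Theta$ is the flow of $d\phi=\sigma(\phi)\cdot{\circ}\,dW$. By Azuma's inequality and the Borel--Cantelli lemma, the following holds almost surely.

\begin{Cond}\label{cond}
The $\xi_x$ are uniformly bounded, and $\Theta^N$ converges to a flow $\Theta$. For large $N$, all intervals $I\subset\T_N$ with $|I|\le N/2$, all $i,i'$ and all $|j|\le\sqrt N$,
\begin{equation}\label{eq:env}
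\Big|\sum_{x\in I}\xi^i_x\Big|+\Big|\sum_{x\in I}\big(\xi^i_x\xi^{i'}_{x+j}-1_{\{i=i',\,j=0\}}\big)\Big|\le\sqrt{|I|}\,\log N .
\end{equation}
\end{Cond}

\subsection{The singular equation}
At a fixed time, \eqref{eq:main} says that $\phi=\Phi(\partial_zu)$ solves
\[
d\phi=\sigma(\phi)\cdot{\circ}\,dW+\big(\kappa(\partial_zu)+\partial_tu\big)\,dz .
\]
This suggests the following definition, given a flow $\Theta$ and $\varrho\in\R$. We write $(v,g)\in\A$, or $g=\A v$, if $v\in C_\varrho\cap C^1[0,1]$, $v'(0)=v'(1)$, $g\in C[0,1]$, and the function $\psi(z)=\Theta_z^{-1}(\Phi(v'(z)))$ is $C^1$ with
\begin{equation}\label{eq:A}
\Theta'_z(\psi(z))\,\psi'(z)=\kappa(v'(z))+g(z).
\end{equation}
If $\Theta$ is driven by a smooth path $W$, this is just $\A v=\partial_z\Phi(v')-\chi(v')\cdot W'-\kappa(v')$.

\section{Results}\label{sec:results}

Fix a time horizon $T>0$. We begin with the limit equation.

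\begin{theorem}\label{thm:pde}
For every flow $\Theta$ and every $u_0\in C_\varrho$, the limit
\[
u(t)=\lim_{k\to\infty}\big(I-\tfrac tk\A\big)^{-k}u_0
\]
exists for all $t\ge0$, and defines a continuous contraction semigroup on $C_\varrho$. If flows $\Theta^j$ converge to $\Theta$, the corresponding solutions converge to $u$, uniformly on $[0,T]\times[0,1]$.
\end{theorem}

When $\Theta$ is driven by $W$, we call $u$ the solution of \eqref{eq:main}. For smooth $W$, any classical solution coincides with $u$ (see Section \ref{sec:pde}). For Brownian $W$, $u$ is the limit of the solutions driven by any smooth paths which converge to $W$ as rough paths. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume (R) and (G), and let the environments satisfy Condition \ref{cond}. Let the initial heights be deterministic, with $\|u^N(0)-u_0\|\to0$. Then, for every $\delta>0$,
\[
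\lim_{N\to\infty}\mathbb P\Big(\sup_{t\le T}\|u^N(t)-u(t)\|>\delta\Big)=0,
\]
where $u$ is given by Theorem \ref{thm:pde}, with $\kappa$ as in \eqref{eq:kappa}.
\end{theorem}

In particular $0\le\partial_zu\le1$, and $u$ does not depend on how $\Phi$ and $\chi$ were extended. The particles keep their order, so that $X_k(t)=\min\{x:h_x(t)\ge k\}$ follows a tagged particle on the covering line. We extend $u$ by $u(t,z+1)=u(t,z)+\varrho$.

\begin{corollary}\label{cor:density}
Assume (R), (G) and (E). Let the initial configurations be independent of the environment, with empirical measures converging weakly in probability to $\rho_0(z)dz$. Set $h_0(0)=0$ and $u_0(z)=\int_0^z\rho_0$.
\begin{enumerate}
\item (Quenched) For almost every environment in the formulation of Section \ref{sec:quenched}, the empirical measure at time $N^2t$ converges in probability to $\partial_zu(t,z)dz$. If $\varrho>0$, then for each $t$ and all but countably many $b\in\R$, the position $X_{\lfloor Nb\rfloor}(N^2t)/N$ converges in probability to the unique $z$ with $u(t,z)=b$.
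\item (Annealed) The pair $(W^N,u^N)$ converges in law to $(W,u)$, in the uniform topology.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:example}
Let $c=1$, $d=1$ and $r=\eta_0(1-\eta_1)(\eta_{-1}-\eta_2)$. Then $\Phi'=1$, $\chi=0$ and $\kappa(\rho)=-K\rho^2(1-\rho)^2$ on $[0,1]$, with $K>0$. The hydrodynamic equation is therefore \eqref{eq:example}.
\end{corollary}

\begin{remark}
If $c=1$ and $r=(\eta_0-\eta_1)/2$, each bond carries a bias that does not depend on the other particles. Then $\chi=\rho(1-\rho)$ and $V^\rho=-(\eta_0-\rho)(\eta_1-\rho)$, while $P_tw$ is linear in the variables $\eta_x-\rho$. Hence $\kappa=0$, and the limit has the form \eqref{eq:FHSX}.
\end{remark}

\section{Proof of Theorem \ref{thm:pde}: The singular equation}\label{sec:pde}

{\it Step 1.} We show that $\A$ is dissipative: for $(v,g),(\tilde v,\tilde g)\in\A$ and $\theta>0$,
\begin{equation}\label{eq:diss}
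\|v-\tilde v\|\le\|v-\tilde v-\theta(g-\tilde g)\|.
\end{equation}
Let $z_0\in[0,1)$ be a maximum point of the periodic $C^1$ function $v-\tilde v$. There $v'=\tilde v'$, and so $\psi=\tilde\psi$. If $g(z_0)>\tilde g(z_0)$, then \eqref{eq:A} gives $\psi>\tilde\psi$, hence $v'>\tilde v'$, just to the right of $z_0$. This is impossible. Thus $g(z_0)\le\tilde g(z_0)$, and \eqref{eq:diss} follows by symmetry.

\smallskip
{\it Step 2.} We solve $v-\theta\A v=f$ for $f\in C_\varrho$. Write $\Phi^{-1}(\Theta_z(\psi))=\psi+B_1(z,\psi)$ and $\Theta_1(\psi)=\psi+B_2(\psi)$, where $B_1,B_2$ are bounded and continuous. Given $\hat\psi\in C[0,1]$, consider the linear problem
\begin{gather*}
v'=\psi+B_1(z,\hat\psi),\qquad
\psi'=\frac{\kappa(\hat\psi+B_1(z,\hat\psi))+(v-f)/\theta}{\Theta_z'(\hat\psi)},\\
v(1)-v(0)=\varrho,\qquad \psi(0)-\psi(1)=B_2(\hat\psi(1)).
\end{gather*}
After subtracting linear functions, it becomes a periodic problem $v'=\psi+O(1)$, $\psi'=pv+O(1)$. Here $p$ lies between two positive constants, and all bounds are independent of $\hat\psi$. Integrating $(v\psi)'$ shows that the homogeneous problem has only the zero solution, and that the solution is bounded in $L^2$, hence in $C^1$, uniformly in $\hat\psi$. By Schauder's theorem the continuous map $\hat\psi\mapsto\psi$ has a fixed point, which provides $v$.

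\smallskip
{\it Step 3.} Let $\Theta^j\to\Theta$, with operators $\A^j$, and let $(v,g)\in\A$. Put
\begin{equation}\label{eq:adjust}
\psi^j(z)=\psi(z)+\alpha_jz+\alpha_j'z(1-z).
\end{equation}
Choose $\alpha_j$ so that $\Theta^j_1(\psi^j(1))=\psi^j(0)$. Then choose $\alpha'_j$ so that $\int_0^1\Phi^{-1}(\Theta^j_z(\psi^j))dz=\varrho$. This integral has a derivative in $\alpha_j'$ which is bounded below by a positive constant, so $\alpha_j,\alpha_j'\to0$. We obtain $(v^j,g^j)\in\A^j$ converging uniformly to $(v,g)$.

The same adjustment shows that the domain of $\A$ is dense in $C_\varrho$. Indeed, if $f\in C_\varrho$ has a continuous periodic derivative, apply it to $C^1$ approximations of $\Theta_z^{-1}(\Phi(f'(z)))$.

\smallskip
{\it Step 4.} For a bounded measurable path $\tilde u:[0,T]\to C[0,1]$, a pair $(v,g)\in\A$ and $\theta>0$, define the \emph{defect}
\[
\sup_{s\le t}\Big\{\|\tilde u(t)-v\|-\|\tilde u(s)-v\|-\int_s^t\frac{\|\tilde u(t')-v+\theta g\|-\|\tilde u(t')-v\|}{\theta}\,dt'\Big\}.
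\]
Let a dissipative operator be such that the range of $I-\theta\A$ contains the closure of its domain for all $\theta>0$. The theorems of Crandall--Liggett and B\'enilan \cite{CL,Be} (see \cite[Section 4.1]{Ba}) state that the limit in Theorem \ref{thm:pde} then exists, is a continuous contraction semigroup on that closure, and has all defects equal to zero. By Steps 1--3 they apply here. We need the following form of uniqueness; the estimate in its proof is that of Kobayashi \cite{Ko}.

\begin{lemma}\label{lem:stab}
Given $u_0\in C_\varrho$ and $\delta>0$, there are $\delta'>0$ and finitely many triples $(v,g,\theta)$ with the following property. If $\|\tilde u(0)-u_0\|\le\delta'$ and the defects of $\tilde u$ for these triples are at most $\delta'$, then $\sup_{t\le T}\|\tilde u(t)-u(t)\|\le\delta$.
\end{lemma}

\begin{proof}
Take $(v_0,g_0)\in\A$ with $\|v_0-u_0\|\le\delta/4$. Define $(v_k,g_k)\in\A$ by $v_k-\theta g_k=v_{k-1}$, for $1\le k\le T/\theta$. By \eqref{eq:diss}, $\|v_k-v_0\|\le k\theta\|g_0\|$.

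Let $M_k(t)=\|\tilde u(t)-v_k\|$. The defect bounds give $M_0(t)\le M_0(0)+t\|g_0\|+\delta'$. For $k\ge1$ they say that $M_k(t)-\theta^{-1}\int_0^t(M_{k-1}-M_k)$ increases by at most $\delta'$ on any interval. Variation of constants then gives
\[
M_k(t)\le e^{-t/\theta}M_k(0)+\frac1\theta\int_0^te^{-(t-s)/\theta}M_{k-1}(s)\,ds+\delta'.
\]
The functions $q_k(t)=(k\theta-t)^2+\theta t$ satisfy $\theta q_k'=q_{k-1}-q_k$. By concavity, $\theta(\sqrt{q_k})'\ge\sqrt{q_{k-1}}-\sqrt{q_k}$. By induction,
\[
M_k(t)\le M_0(0)+\|g_0\|\sqrt{q_k(t)}+(k+1)\delta'.
\]
The same bound holds for $u$, with $\delta'=0$. Take $k=\lfloor t/\theta\rfloor$, choose $\theta$ small, and then choose $\delta'$ small.
\end{proof}

By Step 3, the defects with respect to $\A$ of the solutions associated with $\Theta^j$ tend to zero. Lemma \ref{lem:stab} now completes the proof of Theorem \ref{thm:pde}. By \eqref{eq:diss}, a classical solution has zero defects, and so it equals $u$. \qed

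\section{Proof of Theorem \ref{thm:main}: Hydrodynamic limit}\label{sec:hydro}

By Lemma \ref{lem:stab}, it is enough to show that each defect of $u^N$ tends to zero in probability. Fix $(v,g)\in\A$ and $\theta>0$. Let $M$ be the number of particles, so that $M/N\to\varrho$. We use the scales
\[
n=\lfloor N^\alpha\rfloor,\qquad \gamma=n^{1/40},\qquad \lambda=\e^{4/3},\qquad \ft=\e^{-21/10},
\]
and we let $\ell$ be the power of $2$ in $[\gamma\e^{-2/3},2\gamma\e^{-2/3})$.

Constants $C$ do not depend on $N$, on the position, or on the height function with $M$ particles, and terms $o(1)$ are uniform in the position and the height function. The notation $\lesssim$ means $\le$ up to a factor $(\log N)^C$. Finitely many powers $n^C$ will appear, with exponents that do not depend on $\alpha$. We fix $\alpha>0$ so small that all of them are at most $\e^{-1/100}$.

\subsection{Discrete test profiles}
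Define $\psi^N$ as in \eqref{eq:adjust}, and put
\[
\phi_x=\Theta^N_{x/N}(\psi^N(x/N)),\qquad \bar\rho_x=\Phi^{-1}(\phi_x),\qquad \hat\rho_x=\Phi^{-1}\Big(\frac{\phi_x+\phi_{x+1}}2\Big).
\]
The two parameters in \eqref{eq:adjust} are now chosen so that $\phi_0=\phi_N$ and $\sum_{x=1}^N\bar\rho_x=M$. As before, they tend to zero. Let $\bar h_x=Nv(0)+\sum_{y=1}^x\bar\rho_y$. Then $h_x-\bar h_x$ is periodic, and $\bar h_{Nz}/N\to v(z)$ uniformly.

On $[x/N,(x+1)/N]$, the function $\phi(z)=\Theta_z^N(\psi^N(z))$ solves
\[
\phi'=N\e\,\xi_x\cdot\sigma(\phi)+\kappa(v')+g+o(1).
\]
It is affine there up to an error $O(\e^2)$. With $g_x=g(x/N)$, the midpoint rule gives
\begin{equation}\label{eq:profile}
\phi_{x+1}-\phi_x=\e\,\xi_x\cdot\chi(\hat\rho_x)+\e^2\big(\kappa(\hat\rho_x)+g_x+o(1)\big),\qquad 0\le x<N.
\end{equation}
Next let $A_x=e^{a_*x/N}/(\Theta^N_{x/N})'(\psi^N(x/N))$, where the bounded constant $a_*$ is chosen so that $A_0=A_N$. These weights lie between two positive constants. The linearized flow equation gives
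\begin{equation}\label{eq:weights}
A_{x+1}=A_x\big(1-\e\beta_x+O(\e^2)\big),\qquad \beta_x=\xi_x\cdot\chi'(\hat\rho_x)/\Phi'(\hat\rho_x).
\end{equation}
We extend $\phi,\bar\rho,\hat\rho,g_x,A,\beta$ periodically.

By \eqref{eq:env} and \eqref{eq:profile}, the oscillation $\omega$ of $\phi$ on an interval of length $k\le4\ell$ satisfies $\omega\le C\e\sqrt k\log N+C\e k\omega+C\e^2k$. Since $\e\ell\to0$, this and the same argument for $\log A_x$ give
\begin{equation}\label{eq:holder}
|\phi_x-\phi_{x'}|+|A_x-A_{x'}|\le C\e\sqrt{|x-x'|}\,\log N,\qquad |x-x'|\le4\ell .
\end{equation}
Put $\iota=\e\sqrt\ell\log N$, and note that $\lambda\le\iota\le\ell^{-1/2}$ and $\lambda\iota^2=o(\e^2)$.

\subsection{Exponential test function}
Let $a_x=A_x/(1+\e\beta_x/2)$, $I_y=[y,y+\ell)$, $\Lambda_y=3I_y$ and $m_y=\sum_{x\in I_y}a_x$. For $s=\pm1$, define
\[
H_y=\frac1{m_y}\sum_{x\in I_y}a_x(h_x-\bar h_x),\qquad Z^s_y=e^{s\lambda H_y},\qquad Y=\sum_{s=\pm1}\sum_{y\in\T_N}m_yZ_y^s .
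\]
Since $\log N=o(\lambda N)$, we have
\begin{equation}\label{eq:softmax}
(\lambda N)^{-1}\log Y=\|u^N-v\|+o(1).
\end{equation}
By \eqref{eq:weights}, $a_x(1-\e\beta_x/2)=A_{x+1}+\e^2\vartheta_x$ with $\vartheta_x$ bounded. Set $V_x=\xi_x\cdot\tau_xV^{\hat\rho_x}$ and
\begin{gather*}
S_y=\frac{\ell}{m_y}\sum_{x\in I_y}a_xV_x,\qquad \bar g_y=\frac1{m_y}\sum_{x\in I_y}a_xg_x,\qquad \Delta_y=\eta(\Lambda_y)-\bar\rho_y,\\
e_y=\big|\eta(I_y)-\eta(\Lambda_y)\big|+\frac1\ell\Big|\sum_{x\in I_y}\big(G_x-\Phi(\eta(\Lambda_y))\big)\Big|+\frac1\ell\Big|\sum_{x\in I_y}\vartheta_x\big(G_{x+1}-\Phi(\eta(\Lambda_y))\big)\Big|.
\end{gather*}

\begin{lemma}\label{lem:gen}
There are constants $c_1,C_1>0$ such that
\[
LY\le\lambda\sum_{s,y}m_yZ^s_y\big\{s\e^2\bar g_y+o(\e^2)+\Psi^s_y\big\},
\]
where
\[
\Psi^s_y=s\e\big(\e\kappa(\bar\rho_y)-S_y/\ell\big)-c_1\lambda\Delta_y^2+C_1\lambda e_y^2 .
\]
\end{lemma}

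\begin{proof}
By (G), $Lh_x=G_{x+1}-G_x-\e\xi_x\cdot\tau_xJ$. Let $\bar G_x=G_x-\phi_x$. By \eqref{eq:profile} and the definition of $V_x$,
\[
Lh_x=\big(1-\tfrac{\e\beta_x}2\big)\bar G_{x+1}-\big(1+\tfrac{\e\beta_x}2\big)\bar G_x-\e V_x+\e^2\big(\kappa(\hat\rho_x)+g_x+o(1)\big).
\]
Multiply by $a_x$ and sum over $I_y$. With $\Gamma_y=\sum_{x\in I_y}A_x\bar G_x$, we get
\[
m_yLH_y=\Gamma_{y+1}-\Gamma_y+m_y\Big\{\e^2\bar g_y+\e^2\kappa(\bar\rho_y)-\frac{\e S_y}\ell+o(\e^2)+O\big(\e^2(|\Delta_y|+e_y)\big)\Big\}.
\]
Only $\ell$ bonds affect $H_y$, each by $O(1/\ell)$. Therefore $LZ_y^s=\lambda Z^s_y\{sLH_y+O(\lambda/\ell)\}$, and $\lambda/\ell=o(\e^2)$.

It remains to treat
\[
s\lambda\sum_yZ^s_y(\Gamma_{y+1}-\Gamma_y)=-s\lambda\sum_y(Z^s_y-Z^s_{y-1})\Gamma_y .
\]
With $d_x=h_x-\bar h_x$,
\[
m_y(H_y-H_{y-1})=a_{y+\ell-1}(d_{y+\ell-1}-H_{y-1})-a_{y-1}(d_{y-1}-H_{y-1}).
\]
Both brackets on the right are $O(\ell)$. By \eqref{eq:holder} it follows that $H_y-H_{y-1}=\eta(I_y)-\bar\rho_y+O(\iota)$. Hence
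\[
Z^s_y-Z^s_{y-1}=s\lambda Z_y^s\{\Delta_y+O(e_y+\iota)\},\qquad
\Gamma_y=m_y\{\Phi(\eta(\Lambda_y))-\Phi(\bar\rho_y)+O(e_y+\iota)\}.
\]
As $\inf\Phi'>0$, the product of the two braces is at least $2c_1\Delta_y^2-C(e_y^2+\iota^2)$ for some $c_1>0$. Finally, $C\e^2(|\Delta_y|+e_y)\le c_1\lambda(\Delta_y^2+e_y^2)+C'\e^4/\lambda$, and $\e^4/\lambda=o(\e^2)$.
\end{proof}

\subsection{Homogenization of rates}
Let $\mu_h$ be the law of the height $h'$ reached from $h$ at an independent exponential time of mean $\ft$. It satisfies the resolvent identity
\begin{equation}\label{eq:resolvent}
\ft\,\mu_h(Lf)=\mu_h(f)-f(h).
\end{equation}

\begin{lemma}\label{lem:disp}
For all $h$ and $x$, $\mu_h\big(\exp\{\e^{6/5}|h'_x-h_x|\}\big)\le C$.
\end{lemma}

\begin{proof}
Let $\hat h$ be the average of the height over $\lfloor1/\e\rfloor$ consecutive bonds, starting at $x$. Then $|\hat h-h_x|\le1/\e$. By (G), $L\hat h=O(\e)$. Also, $\hat h$ makes jumps of size $O(\e)$ at total rate $O(1/\e)$. Thus $Le^{p\hat h}\le C|p|\e\,e^{p\hat h}$ for $|p|\le1$. Take $p=\pm\e^{6/5}$, and use Gronwall's lemma together with $|p|\e\ft\to0$.
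\end{proof}

Let $\zeta^s_y=Z_y^s(h')/Z^s_y(h)$. Since $\lambda=\e^{6/5}\e^{2/15}$, Lemma \ref{lem:disp} and Jensen's inequality give
\begin{equation}\label{eq:zeta}
\mu_h\big(\exp\{\e^{-2/15}|\log\zeta_y^s|\}\big)\le C .
\end{equation}
In particular $\mu_h(\zeta_y^s)=1+o(1)$. The main estimate is the following.

\begin{lemma}[The Replacement Lemma]\label{lem:repl}
Uniformly in $h$,
\[
\sum_{s,y}m_y\,\mu_h(Z_y^s\Psi^s_y)\le o(\e^2)\,Y(h).
\]
\end{lemma}

It is proved in Section \ref{sec:repl}.

\subsection{Proof of Theorem \ref{thm:main}}
As in Kurtz's perturbed test function method \cite{Ku}, let $\tilde Y(h)=\mu_h(Y)$. Then $\tilde Y=(1+o(1))Y$ and $L\tilde Y(h)=\mu_h(LY)$. Let $\pi_y^s=m_yZ_y^s/Y$. By Lemmas \ref{lem:gen} and \ref{lem:repl},
\[
\frac{N^2}{\lambda N}\,\frac{L\tilde Y}{\tilde Y}\le\sum_{s,y}\pi^s_y\,s\bar g_y+o(1).
\]
For every $s$ and $y$, we have $s(H_y/N+\theta\bar g_y)\le\|u^N-v+\theta g\|+o(1)$. The weights $\pi$ concentrate where $sH_y$ is within $o(N)$ of its maximum, so that $\sum\pi^s_y\,sH_y/N=\|u^N-v\|+o(1)$. Therefore
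\begin{equation}\label{eq:drift}
\frac{N^2}{\lambda N}\,\frac{L\tilde Y}{\tilde Y}\le\frac{\|u^N-v+\theta g\|-\|u^N-v\|}\theta+o(1).
\end{equation}

The process
\[
\mathcal M_t=\tilde Y(h(N^2t))\exp\Big\{-\int_0^{N^2t}(L\tilde Y/\tilde Y)(h(t'))\,dt'\Big\}
\]
is a positive supermartingale, and $\lambda N=N^{1/3}$. For each $t_0$, the probability that $\sup_{t\ge t_0}\log(\mathcal M_t/\mathcal M_{t_0})$ exceeds $N^{1/6}$ is at most $e^{-N^{1/6}}$. Take a union over $t_0\in N^{-4}\Z\cap[0,T]$. With probability tending to one, fewer than $\sqrt N$ jumps occur between any two consecutive times of this grid. By \eqref{eq:softmax} and \eqref{eq:drift}, the defect of $u^N$ tends to zero in probability. \qed

\subsection{Proofs of the corollaries}
In Corollary \ref{cor:density}, $u^N(0)\to u_0$ uniformly in probability. Pass to almost surely convergent subsequences and apply Theorem \ref{thm:main}. The statement on empirical measures follows by summation by parts. The statement on tagged particles follows by inverting the nondecreasing function $u(t,\cdot)$, which has at most countably many flat pieces. Part (2) follows by bounded convergence.

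In Corollary \ref{cor:example}, $J=r$ has mean zero at every density. We have $w=(\eta_1-\eta_0)(\eta_{-1}-\eta_2)$ and
\[
V^\rho=J=-\tfrac12w+\tfrac12(\eta_0-\eta_1)^2(\eta_{-1}-\eta_2).
\]
Under the reflection $x\mapsto1-x$, which commutes with $P_t$, the function $w$ is even and the last term is odd. So $\kappa(\rho)=-\frac12\int_0^\infty\langle w,P_tw\rangle_\rho\,dt$.

Now $w$ is a combination of products $(\eta_x-\rho)(\eta_y-\rho)$, $x\ne y$, with coefficients that do not depend on $\rho$. On such products $P_t$ acts as the two-particle exclusion semigroup. Hence $\langle w,P_tw\rangle_\rho=\rho^2(1-\rho)^2k(t)$, where $k\ge0$ is continuous and $k(0)>0$. \qed

\section{Completion of the proof of Lemma \ref{lem:repl}}\label{sec:repl}

We use two standard facts about the uniform measure on the configurations of an interval of length $k$ with a given number of particles. Both hold uniformly in that number.

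First, the logarithmic Sobolev inequality ${\rm Ent}(f^2)\le Ck^2\sum_xE[(\nabla_xf)^2]$ holds, the sum being over the bonds of the interval \cite{Y,LY}. So does the Poincar\'e inequality, with a constant of the same order.

Second, the density in a subinterval of length $k'$ is sub-Gaussian with variance parameter $C/k'$. An average of order $k$ translates of a local function, with bounded coefficients, is sub-Gaussian with variance parameter $C/k$. These are Hoeffding's inequality and the bounded differences inequality for random permutations \cite{Mc}.

By the \emph{canonical average} of $f$ on an interval, we mean its average over the permutations of the sites of that interval.

\subsection{The corrector}\label{sec:corrector}
In this subsection all bounds are uniform in $\rho\in[0,1]$. We treat the components of $w$ one at a time, and we omit the subscript $\rho$. Let $L^{(n)}=\sum_{|x|\le n}c_x\nabla_x$, with semigroup $P^{(n)}_t$. Let $\mathsf E_k$ be the conditional expectation given the sites in $[-k,k]$.

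\begin{lemma}\label{lem:decay}
For $t\ge1$, $s\le t$ and $n\le\infty$,
\begin{equation}\label{eq:cutoff}
\|(1-\mathsf E_k)P^{(n)}_sw\|^2\le C\sqrt t\,e^{-k/(C\sqrt t)} .
\end{equation}
Moreover, $\|P_tw\|\le Ct^{-4/7}$.
\end{lemma}

\begin{proof}
For \eqref{eq:cutoff} we use the cut-off argument of \cite{JLQY}. It suffices to take $n$ finite. Fix $K$ larger than the ranges of $c$ and $w$. Let $f=P_s^{(n)}w$, $T_0=\|f\|^2$, and $T_j=\|(1-\mathsf E_{jK})f\|^2$ for $j\ge1$. With $\epsilon_x=E[c_x(\nabla_xf)^2]$, we have $\partial_sT_0=-\sum_{|x|\le n}\epsilon_x$ and
\[
\partial_sT_j=-\sum_{|x|\le n}E\big[c_x\,\nabla_x(1-\mathsf E_{jK})f\;\nabla_xf\big].
\]
There are three kinds of bonds in this sum.
\begin{itemize}
\item If the bond and the support of $c_x$ lie in $[-jK,jK]$, then $\mathsf E_{jK}$ commutes with $c_x\nabla_x$, and the contribution is nonpositive.
\item If both sites of the bond lie outside $[-jK,jK]$, the contribution is $-\epsilon_x$.
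\item A bounded number of bonds remain. They are of the first kind for $j+1$, and of the second kind for all $i<j$. Splitting $1-\mathsf E_{jK}$ at $\mathsf E_{(j+1)K}$ bounds each contribution by $C\sqrt{T_j-T_{j+1}}\sqrt{\epsilon_x}$.
\end{itemize}
Let $p=t^{-1/2}$ and $\mathcal T=T_0+\sum_{j\ge1}pe^{pj}T_j$. For a bond of the third kind, the indices $i<j$ contribute at most $-C^{-1}e^{pj}\epsilon_x$ to $\partial_s\mathcal T$. Young's inequality and a summation by parts give
\[
\partial_s\mathcal T\le Cp^2\sum_{j\ge1}e^{pj}(T_j-T_{j+1})\le Cp^2\mathcal T .
\]
Since $\mathcal T=\|w\|^2$ at $s=0$, \eqref{eq:cutoff} follows.

For the decay, note that $\langle\tau_xw,f\rangle=E[\tau_xr\,\nabla_xf]$. So $\bar w_m=m^{-1}\sum_{0\le x<m}\tau_xw$ satisfies $\langle\bar w_m,f\rangle^2\le C\EE(f)/m$ for all $f$. Since $\EE(P_tf)\le\|f\|^2/t$, we get $\|P_t\bar w_m\|\le C(mt)^{-1/2}$. Taking $m=1$ gives $\EE(P_tw)\le Ct^{-2}$.

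Now let $t$ be large, $f=P_tw$ and $k=\lceil\sqrt t\log^2t\rceil$. By \eqref{eq:cutoff}, $\|f-\mathsf E_kf\|\le Ct^{-10}$. The function $\tau_1\mathsf E_kf$ is obtained from $\mathsf E_kf$ by successive exchanges across the bonds $|x|\le k$, each of which preserves the measure. Hence
\[
\|\tau_1f-f\|\le\sum_{|x|\le k}\|\nabla_xf\|+Ct^{-9}\le C\sqrt k/t .
\]
Consequently $\|f\|\le\|P_t\bar w_m\|+Cm\sqrt k/t$. Choosing $m=\lceil t^{1/6}\rceil$ gives $\|f\|\le Ct^{-7/12}\log t\le Ct^{-4/7}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:GK}]
Let $V^{(k)}$ be the canonical average of $V^\rho$ on $[-k,k]$. By the choice of $V^\rho$, we have $|V^{(k)}|\le C(\eta([-k,k])-\rho)^2+C/k$, and so $\|V^{(k)}\|\le C/k$. The Poincar\'e inequality on $[-2k,2k]$ gives $|\langle V^{(k)}-V^{(2k)},f\rangle|\le C\EE(f)^{1/2}$. Summing over dyadic $k\le t$, we obtain for $t\ge2$
\[
|\langle V^\rho,P_tw\rangle|\le C\log t\;\EE(P_tw)^{1/2}+Ct^{-1}\|P_tw\|\le Ct^{-15/14}\log t,
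\]
where we used $\EE(P_tw)\le2t^{-1}\|P_{t/2}w\|^2$. For each $t$, the integrand of \eqref{eq:kappa} is continuous in $\rho$ and vanishes at $\rho=0,1$.
\end{proof}

Let $t_n=n^{39/20}$, and define the corrector $\fu=\int_0^{t_n}P^{(n)}_sw\,ds$. It depends on the sites in $[-2n,2n]$, and $\|\fu\|_\infty\le Cn^2$. Its canonical average vanishes on every interval containing $[-2n,2n]$.

\begin{lemma}\label{lem:corr}
There is a function $\fv$ of the sites in $[-3n,3n]$, with $\|\fv\|_\infty\le n^C$, such that $w+L_0\fu=\sum_{-3n\le j<3n}\nabla_j\fv$ and
\[
\EE(\fu)\le C,\qquad \sum_{-3n\le j<3n}\|\nabla_j\fv\|^2\le Cn^{-1/5},\qquad |\langle\fu,w+L_0\fu\rangle|\le Cn^{-1/10}.
\]
Also, $\sum_i\langle V^\rho_i,\fu_i\rangle_\rho\to\kappa(\rho)$ uniformly on $[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:cutoff}, $\|(L_0-L^{(n)})P^{(n)}_sw\|\le Cn^{-20}$ for $s\le t_n$. By Duhamel's formula, $\|P_sw-P^{(n)}_sw\|\le Cn^{-18}$ for these $s$. Together with Lemma \ref{lem:GK}, this gives the last assertion. It also shows that
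\[
w+L_0\fu=P^{(n)}_{t_n}w+(L_0-L^{(n)})\fu
\]
has norm at most $Ct_n^{-4/7}+Cn^{-18}\le Cn^{-11/10}$.

This function depends on the sites in $[-3n,3n]$, and its canonical average there is zero. So we may solve for $\fv$, for each number of particles. The Poincar\'e inequality gives the bound on $\nabla_j\fv$. The bound on $\|\fv\|_\infty$ holds because the stirring process on this interval has spectral gap of order $n^{-2}$ and at most $2^{6n+1}$ states, so that it mixes in time $Cn^3$.

Finally, $|\langle\fu,w+L_0\fu\rangle|\le Cn^{-1/10}\EE(\fu)^{1/2}$ and $|\langle\fu,w\rangle|\le C\EE(\fu)^{1/2}$. As $\EE(\fu)=\langle\fu,w\rangle-\langle\fu,w+L_0\fu\rangle$, the remaining bounds follow.
\end{proof}

\subsection{Local 1-block}
The corrected reference measure is proportional to $e^{\e U}$, where
\[
U=\sum_y\xi_y\cdot\tau_y\fu .
\]
Let $F_x=\nabla_xU$. It depends on the sites within distance $5n$ of $x$, and satisfies $|F_x|\le Cn^3$ and $F_x^x=-F_x$. Let $\mu$ be a measure on the configurations, or on the heights, in a window containing these sites. We identify $\mu$ with its mass function, and set
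\[
\D_x(\mu)=\sum\Big(\sqrt{\mu^x}\,e^{-\e F_x/2}-\sqrt\mu\Big)^2,
\]
the sum being over all states. This quantity is convex and homogeneous of degree one in $\mu$. It therefore decreases when we pass to a smaller such window, or from heights to configurations.

Let $I$ be an interval of length $k\le\ell$. Let $\Pi_I$ be the canonical average on $3I$, and let $U_I$ be the sum of the terms of $U$ whose supports meet $3I$. Then $\e|U_I|\le C\e kn^3=o(1)$. Define
\[
\tilde\Pi_If=\Pi_I(fe^{\e U_I})\big/\,\Pi_I(e^{\e U_I}).
\]
For a probability measure $\mu$ on configurations, let $\HH_I$ be its relative entropy with respect to $\mu\tilde\Pi_I$. The density of $\tilde\Pi_I$ with respect to $\Pi_I$ lies in $[1/2,2]$. So $\tilde\Pi_I$ inherits the sub-Gaussian bounds and the logarithmic Sobolev inequality. Conditioning on the configuration outside $3I$ and on $\eta(3I)$, we obtain
\begin{equation}\label{eq:LSI}
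\HH_I\le Ck^2\sum_{x\in3I}\D_x(\mu).
\end{equation}
Now let $B$ depend on at most $j$ sites, all in $3I$. Pinsker's inequality, and a comparison of sampling with and without replacement, give
\begin{equation}\label{eq:1block}
\big|\mu(B)-\mu\big(E_{\eta(3I)}[B]\big)\big|\le C\|B\|_\infty\Big\{\frac{j^2}k+\e kn^3+k\Big(\sum_{x\in3I}\D_x(\mu)\Big)^{1/2}\Big\}.
\end{equation}

\subsection{Local Dirichlet form bound}
Let $\mu=\mu_h$, and let $f_m$ be the law under $\mu$ of the heights at $|x|\le m$. The center of this window is arbitrary; we call it $0$. Put $R=\lfloor\e^{-11/10}\rfloor$ and
\[
\mathsf D(m)=\sum_{|x|\le m-10n}\D_x(f_m).
\]

\begin{lemma}\label{lem:dir}
Uniformly in $h$ and in the center, $\mathsf D(R)\le CR\,\e^2n^{-1/10}$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $R\le m\le2R$, and set
\[
\mathcal G=\log f_m-\e\sum_{|y|\le m-3n}\xi_y\cdot\tau_y\fu .
\]
By Lemma \ref{lem:disp}, the Shannon entropy of $f_m$ is at most $Cm$. The resolvent identity shows that $\mu^x/\mu$ is bounded above and below for fixed $N$, so that all sums below converge absolutely. Since $\log f_m(h)\le0$, \eqref{eq:resolvent} gives
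\begin{equation}\label{eq:balance}
-Cm/\ft\le\sum_{|x|\le m}\mu(c^N_x\nabla_x\mathcal G).
\end{equation}

{\it Step 2.} Consider the bulk bonds $|x|\le m-10n$. There $\nabla_x\mathcal G=2\log q$, with $q=\sqrt{f_m^x/f_m}\,e^{-\e F_x/2}$. Use $2\log q\le(q^2-1)-(q-1)^2$, and change variables in the term $q^2$. This gives
\begin{align*}
\mu(c_x^N\nabla_x\mathcal G)&\le-c_0\D_x(f_m)+\mu\big((c^N_x)^xe^{\e F_x}-c_x^N\big)\\
&\le-c_0\D_x(f_m)+\e\mu(\nabla_xb_x+c_xF_x)+\e^2\mu\big(b_x^xF_x+\tfrac12c_xF_x^2\big)+\e^3n^C .
\end{align*}
Let $\mathcal R_x=\sum_{-3n\le j<3n}\xi_{x-j}\cdot\tau_{x-j}\nabla_j\fv$. By Lemma \ref{lem:corr}, the sums of $\nabla_xb_x+c_xF_x$ and of $\mathcal R_x$ over the bulk bonds differ by at most $n^C$. Since $\mathcal R_x^x=-\mathcal R_x$,
\[
\mu(\mathcal R_x)=\tfrac12\sum\mathcal R_x(f_m-f_m^x)\le\mu(\mathcal R_x^2)^{1/2}\Big\{2\D_x(f_m)^{1/2}+\e\mu(F_x^2)^{1/2}\Big\}.
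\]
By Young's inequality, the bulk bonds contribute to \eqref{eq:balance} at most
\[
-\tfrac34c_0\mathsf D(m)+\e^2\sum_{|x|\le m-10n}\mu(Q_x)+\e n^C,
\]
where
\[
Q_x=b_x^xF_x+\tfrac12c_xF_x^2+Cn^{1/10}\mathcal R_x^2+n^{-1/10}F_x^2 .
\]

The function $Q_x$ is a quadratic form in the variables $\xi_{x+j}$, $|j|\le4n$. Its coefficients are translates of functions which depend on $Cn$ sites and are bounded by $n^C$. Replace each product $\xi^i_y\xi^{i'}_{y'}$ by $1_{\{i=i',\,y=y'\}}$, and apply $E_\rho$. The first two terms of $Q_x$ then give
\[
\sum_i\big\{-\langle w_i,\fu_i\rangle_\rho+\EE_\rho(\fu_i)\big\}=-\sum_i\langle\fu_i,w_i+L_0\fu_i\rangle_\rho .
\]
By Lemma \ref{lem:corr}, this and the other two terms are $O(n^{-1/10})$.

Partition the bulk into intervals $I$ of length $k$, a sufficiently large power of $n$. Leave out at most $Ck$ bonds at the ends, so that each $3I$ lies in the bulk. By \eqref{eq:env}, $\sum_{x\in I}E_\rho[Q_x]\le Ckn^{-1/10}$ for all $\rho$. By \eqref{eq:1block} and Young's inequality,
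\[
\e^2\sum_{x\in I}\mu(Q_x)\le Ck\e^2n^{-1/10}+\frac{c_0}{12}\sum_{x\in3I}\D_x(f_m)+\e^3n^C .
\]
Altogether, the bulk bonds contribute at most $-\frac12c_0\mathsf D(m)+Cm\e^2n^{-1/10}+\e n^C$.

\smallskip
{\it Step 3.} For the $O(n)$ remaining bonds we argue as in \cite{HS}. The second term of $\mathcal G$ contributes at most $\e n^C$. Let $l=\nabla_x\log f_m$ and $p=c^N_xf_{m+20n}$, viewed as functions of the heights in the larger window. Since $l^x=-l$,
\[
\mu(c_x^Nl)=\sum_{l>0}(p-p^x)\,l\le2\Big(\sum\big(\sqrt{p^x}-\sqrt p\big)^2\Big)^{1/2}\Big(\sum_{l>0}p\,l^2\Big)^{1/2}.
\]
An exchange alters one height by at most one. Hence
\[
\sum_{l>0}p\,l^2\le\sum pe^l\le C\mu(f_m^x/f_m)\le3C .
\]
As $(c_x^N)^x=c^N_x+O(\e)$, we get $\mu(c_x^Nl)\le C\D_x(f_{m+20n})^{1/2}+\e n^C$.

By the monotonicity of $\D_x$ in the window, the sum of $\D_x(f_{m+20n})$ over these bonds is at most $\mathsf D(m+20n)-\mathsf D(m)$. They therefore contribute at most $\e^{-1}(\mathsf D(m+20n)-\mathsf D(m))+\e n^C$.

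\smallskip
{\it Step 4.} Both $R/\ft$ and $\e n^C$ are smaller than $R\e^2n^{-1/10}$. So \eqref{eq:balance} yields, with $B=CR\e^2n^{-1/10}$,
\[
\mathsf D(m)-B\le\big(1+\tfrac12c_0\e\big)^{-1}\big(\mathsf D(m+20n)-B\big),\qquad R\le m\le2R .
\]
Iterate this $\lfloor R/20n\rfloor$ times, and use the trivial bound $\mathsf D(m)\le Cm$. Since $\e R/n$ grows like a power of $N$, the lemma follows.
\end{proof}

\subsection{Multiscale replacement}
The next estimate does not involve the dynamics.

\begin{lemma}\label{lem:static}
Let $\mu$ be a probability measure on the configurations in $\{x:|x-y|\le3\ell\}$, and let $D=\ell^{-1}\sum_{x\in\Lambda_y}\D_x(\mu)$. Then, uniformly in $\mu$, $y$ and $s$,
\[
\mu(\Psi^s_y)\le o(\e^2)+\gamma^3D .
\]
\end{lemma}

\begin{proof}
Let $\bar\HH=\ell^3D$ and $\bar\Delta=\mu(\Delta_y^2)^{1/2}$. Fix a power of two, $k_0$, larger than the ranges of $J$ and $G$. Below, $I$ runs over the dyadic subintervals of $I_y$ of length $k\in[k_0,\ell]$, and $\Delta_I=\eta(3I)-\bar\rho_y$.

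\smallskip
{\it Step 1: moments.} By \eqref{eq:LSI}, $\HH_I\le C\bar\HH$ for all $I$. The entropy inequality for $I_y$ and the sub-Gaussian bounds give
\begin{equation}\label{eq:moments}
\mu(e_y^2)\le C(1+\bar\HH)/\ell,\qquad \mu(\Delta_I^2)^{1/2}\le\bar\Delta+Ck^{-1/2}(1+\bar\HH^{1/2}).
\end{equation}

{\it Step 2: decomposition.} Let $p_x=\ell a_x/m_y=1+O(\iota)$ and $S_I=\sum_{x\in I}p_xV_x$. We may write $\Pi_IS_I=s_I(\eta(3I))$, where
\begin{gather*}
s_I(\rho)=\sum_{x\in I}p_x\,\xi_x\cdot\big\{\mathcal Q(\rho,\hat\rho_x)+k^{-1}\mathcal Q_k(\rho,\hat\rho_x)\big\},\\
\mathcal Q(\rho,\rho')=\chi(\rho)-\chi(\rho')-\frac{\chi'(\rho')}{\Phi'(\rho')}\big(\Phi(\rho)-\Phi(\rho')\big).
\end{gather*}
The functions $\mathcal Q_k$ and their derivatives are bounded uniformly in $k$. Indeed, the canonical average of a product of $j$ occupation variables over $3k$ sites is $\prod_{i<j}(3k\rho-i)/(3k-i)$.

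Suppose that $|q_x-q_{x'}|\le K\sqrt{|x-x'|}$ on $I$. Telescoping $q$ over the dyadic subintervals of $I$ and using \eqref{eq:env}, we find
\[
\Big|\sum_{x\in I}\xi_x\cdot q_x\Big|\lesssim\sqrt k\,\max_I|q|+Kk .
\]
We apply this to $s_I$ and to its first two derivatives. Recall \eqref{eq:holder}, that $\mathcal Q$ vanishes to second order on the diagonal, and that $\e\sqrt k\le\iota\le k^{-1/2}$. For $\rho\in[0,1]$ we obtain
\begin{equation}\label{eq:sI}
|s_I(\rho)|\lesssim\sqrt k\,|\rho-\bar\rho_y|^2+k^{-1/2},\quad |s_I'(\rho)|\lesssim\sqrt k\,|\rho-\bar\rho_y|+1,\quad |s''_I(\rho)|\lesssim\sqrt k .
\end{equation}
If $I',I''$ are the two halves of $I$, the terms in $\mathcal Q$ cancel in $s_{I'}+s_{I''}-s_I$. So this function is $\lesssim k^{-1/2}$ in absolute value.

Let $X_I=S_I-\Pi_IS_I$ if $k=k_0$, and $X_I=\Pi_{I'}S_{I'}+\Pi_{I''}S_{I''}-\Pi_IS_I$ if $k>k_0$. Since $3I',3I''\subset3I$, we have
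\[
\Pi_IX_I=0,\qquad S_y=\Pi_{I_y}S_y+\sum_IX_I .
\]
Put $\delta_I=|\eta(3I')-\eta(3I)|+|\eta(3I'')-\eta(3I)|$, and $\delta_I=0$ if $k=k_0$. Taylor's formula and \eqref{eq:sI} give
\begin{equation}\label{eq:X}
|X_I|\lesssim|\Delta_I|\sqrt k\,\delta_I+k^{-1/2}(1+k\delta_I^2),\qquad
\ell^{-1}\mu\big(|\Pi_{I_y}S_y|\big)\lesssim\ell^{-1/2}\bar\Delta^2+\ell^{-3/2}.
\end{equation}

{\it Step 3: replacing $\mu$ by $\mu\tilde\Pi_I$.} We use the weighted Pinsker inequalities \cite[Theorem 2.1]{BV}. If $\varphi\ge0$ and $\nu'$ has relative entropy $\HH$ with respect to $\nu$, then $\int\varphi\,d|\nu'-\nu|$ is bounded by each of
\[
\sqrt2\,\big(1+\log\nu(e^{\varphi^2})\big)^{1/2}\sqrt\HH,\qquad \big(\tfrac32+\log\nu(e^{2\varphi})\big)\big(\sqrt\HH+\HH/2\big).
\]
Condition on $\eta(3I)$ and on the configuration outside $3I$, which fixes $\Delta_I$. Under $\tilde\Pi_I$, the variable $\sqrt k\,\delta_I$ is sub-Gaussian. Apply the first bound to the first term in the estimate \eqref{eq:X} of $X_I$, and the second bound to the second term. By Cauchy--Schwarz and \eqref{eq:moments},
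\begin{align*}
|\mu(X_I-\tilde\Pi_IX_I)|&\lesssim\mu(\Delta_I^2)^{1/2}\HH_I^{1/2}+k^{-1/2}(\HH_I^{1/2}+\HH_I)\\
&\lesssim\HH_I^{1/2}\big\{\bar\Delta+k^{-1/2}(1+\bar\HH^{1/2})\big\}.
\end{align*}
By \eqref{eq:LSI}, $\sum_{|I|=k}\HH_I^{1/2}\le C\ell\sqrt{kD}$. Summing over the scales,
\begin{equation}\label{eq:step3}
\ell^{-1}\sum_I|\mu(X_I-\tilde\Pi_IX_I)|\lesssim\sqrt{\ell D}\,\bar\Delta+\sqrt D+\ell^{3/2}D .
\end{equation}

{\it Step 4: large scales.} Since $\Pi_IX_I=0$, \eqref{eq:X} gives
\[
|\tilde\Pi_IX_I|\le C\e kn^3\,\Pi_I|X_I|\lesssim\e kn^3(|\Delta_I|+k^{-1/2}).
\]
Let $k_1$ be a dyadic length comparable to a sufficiently large power of $n$. Since $\e\bar\HH^{1/2}\le3\gamma^{3/2}\sqrt D$, \eqref{eq:moments} yields
\begin{equation}\label{eq:step4}
\ell^{-1}\sum_{|I|>k_1}\mu\big(|\tilde\Pi_IX_I|\big)\lesssim\e n^3\bar\Delta+\e n^{-1}+\sqrt D .
\end{equation}

{\it Step 5: small scales.} Fix a dyadic interval $I_1$ of length $k_1$. The terms of $U_{I_1}$ which do not meet $3I$ factor out of $\Pi_I$, and $\Pi_IX_I=0$. Expanding the exponential in $\tilde\Pi_I$ therefore gives
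\[
\sum_{I\subset I_1}\tilde\Pi_IX_I=\e B+O(\e^2k_1^C),\qquad B=\sum_{I\subset I_1}\Pi_I(X_IU_{I_1}).
\]
The function $B$ is bounded by $k_1^C$, and depends on the sites within distance $4n$ of $3I_1$. For $\rho\in[0,1]$, the sum telescopes:
\[
E_\rho[B]=E_\rho\big[(S_{I_1}-\Pi_{I_1}S_{I_1})\,U_{I_1}\big].
\]
The terms of $U_{I_1}$ supported in $3I_1$ are orthogonal to $\Pi_{I_1}S_{I_1}$. There are $O(n)$ other terms, and by \eqref{eq:sI} they contribute $\lesssim n^3\sqrt{k_1}$. Next,
\[
E_\rho[S_{I_1}U_{I_1}]=\sum_{x\in I_1}p_x\sum_{|j|\le3n}\sum_{i,i'}\xi^i_x\,\xi^{i'}_{x+j}\,\big\langle V_i^{\hat\rho_x},\tau_j\fu_{i'}\big\rangle_\rho .
\]
Replacing $p_x$ by $1$ and $\hat\rho_x$ by $\rho$ costs at most $k_1n^C(\iota+|\rho-\bar\rho_y|)$. By \eqref{eq:env}, the resulting sum equals $k_1\sum_i\langle V_i^\rho,\fu_i\rangle_\rho$, up to an error $\lesssim n^C\sqrt{k_1}$. In these two errors the power of $n$ does not depend on $k_1$, and we take $k_1$ large enough for the second one to be $o(k_1)$. By Lemma \ref{lem:corr} and the uniform continuity of $\kappa$,
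\[
\big|k_1^{-1}E_\rho[B]-\kappa(\bar\rho_y)\big|\le o(1)+n^C|\rho-\bar\rho_y| .
\]

Let $k_2$ be a dyadic length comparable to a sufficiently large power of $k_1$. Apply \eqref{eq:1block} to $B$, on the dyadic interval of length $k_2$ containing $I_1$. Together with \eqref{eq:moments}, this gives
\[
\big|k_1^{-1}\mu(B)-\kappa(\bar\rho_y)\big|\le o(1)+n^C\bar\Delta+n^{-1}\bar\HH^{1/2}+n^C\sqrt{\ell D}.
\]
Since $\e n^C\sqrt\ell\le1$, averaging over $I_1$ yields
\begin{equation}\label{eq:step5}
\Big|\ell^{-1}\sum_{|I|\le k_1}\mu(\tilde\Pi_IX_I)-\e\kappa(\bar\rho_y)\Big|\le o(\e)+\e n^C\bar\Delta+2\sqrt D .
\end{equation}

{\it Step 6: conclusion.} Collect \eqref{eq:X}--\eqref{eq:step5}, and note that $\ell^{-3/2}\le\e\gamma^{-3/2}$. Then $\e\,|\mu(S_y)/\ell-\e\kappa(\bar\rho_y)|$ is at most
\[
o(\e^2)+(\log N)^C\,\e\Big\{\ell^{-1/2}\bar\Delta^2+\big(\sqrt{\ell D}+\e n^C\big)\bar\Delta+\sqrt D+\ell^{3/2}D\Big\}.
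\]
The choice of scales gives
\[
\e\ell^{-1/2}\le\lambda\gamma^{-1/2},\quad \frac{\e^2\ell}\lambda\le2\gamma,\quad \e\ell^{3/2}\le3\gamma^{3/2},\quad \frac\lambda\ell\le\frac{\e^2}\gamma,\quad \lambda\ell^2\le4\gamma^2,
\]
and $\gamma$ dominates every power of $\log N$. By the first three relations and Young's inequality, the previous bound is at most $o(\e^2)+c_1\lambda\bar\Delta^2+\gamma^2D$. By the last two relations and \eqref{eq:moments}, $C_1\lambda\mu(e_y^2)\le o(\e^2)+C\gamma^2D$. The term $-c_1\lambda\Delta_y^2$ in $\Psi^s_y$ cancels $c_1\lambda\bar\Delta^2$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:repl}}
Let $\tilde\zeta^s_y=(\zeta^s_y\vee\frac12)\wedge2$. The function $\Psi_y^s$ is bounded, so by \eqref{eq:zeta},
\[
\mu_h(Z^s_y\Psi^s_y)=Z^s_y(h)\big\{\mu_h(\tilde\zeta_y^s\Psi^s_y)+o(\e^2)\big\}.
\]
Consider a window of radius $R$ as in Lemma \ref{lem:dir}, and the sites $y$ within distance $R/2$ of its center. For these $y$, the weight $\tilde\zeta_y^s$ is a function of the heights in the window, and an exchange alters it by $O(\lambda/\ell)=O(\e^2)$. Hence
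\[
\D_x(\tilde\zeta_y^sf_R)\le4\D_x(f_R)+C\e^4 .
\]
Apply Lemma \ref{lem:static} to the normalized configuration marginal of $\tilde\zeta^s_yf_R$. We obtain
\[
\mu_h(\tilde\zeta_y^s\Psi^s_y)\le o(\e^2)+\frac{4\gamma^3}\ell\sum_{x\in\Lambda_y}\D_x(f_R).
\]
By Lemma \ref{lem:dir}, the sum of the last term over these $y$ is at most $CR\e^2\gamma^3n^{-1/10}=CR\e^2n^{-1/40}$.

Finally, $|H_y-H_{y-1}|\le C$ and $\lambda R\to0$. So the weights $m_yZ^s_y(h)$ vary by at most a bounded factor within the window. Covering $\T_N$ by such windows, with bounded overlap, completes the proof. \qed

\end{document}
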